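\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\id}{Id}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\meas}{meas}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Spect}{Spect}
\DeclareMathOperator{\tr}{tr}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\title[Quasi-periodic waves on arbitrary domains]{Quasi-periodic solutions for Klein--Gordon type equations\\ on arbitrary three-dimensional domains}
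\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct Cantor families of two-frequency solutions for the complex Klein--Gordon equation on any bounded domain of $\R^3$, with a cubic nonlinearity regularized by a logarithm. Without regularization, the same holds for the dispersion $(-\Delta)^\alpha$ in dimension $d$ whenever $\alpha>d/3$. No symmetry of the domain and no separation of the eigenvalues is required. The proof combines a Nash--Moser scheme with a two-parameter spectral averaging estimate for the Hilbert--Schmidt norm of the coupling between resonant modes.
\end{abstract}

\maketitle

{\footnotesize
\emph{Keywords}: Klein--Gordon equations, quasi-periodic solutions, small divisors, general domains, spectral averaging.

\medskip

\emph{2020 MSC}: 37K55, 35B15, 35L71, 58J45.}

\section{Introduction}

A self-interacting charged scalar field $u$, confined to a region $\Omega$, is described by the Lagrangian
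\[
 \mathcal L(u)=\int_\Omega\Big(|u_t|^2-|\nabla u|^2-m|u|^2-\frac{\kappa}{2}|u|^4\Big)\,dx,\qquad m>0,\quad \kappa=\pm1 .
\]
We allow a general positive operator $A$ in place of $-\Delta+m$. As in \cite{Po}, we also allow the interaction to be $|\Psi u|^4$, where $\Psi$ is a bounded real function of $A$. The equation of motion is then
\begin{equation}\label{eq:KG}\tag{KG}
 u_{tt}+Au+\kappa\,\Psi\big(|\Psi u|^2\,\Psi u\big)=0 ,
\end{equation}
and the choice $\Psi=\id$ gives back the usual cubic term.

The simplest recurrent motions are the standing waves $e^{i\nu t}v(x)$, for which \eqref{eq:KG} reduces to a stationary equation. Small divisors appear as soon as a second frequency is present. Let $\beta^2$, with $\beta>0$, be a simple eigenvalue of $A$, and let $\phi$ be a real normalized eigenfunction. We want to continue the linear waves $\eps(\sqrt{I_+}\,e^{i\beta t}+\sqrt{I_-}\,e^{-i\beta t})\phi$ to solutions of the form
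\begin{equation}\label{eq:ansatz}
 u(t,x)=\sum_{l\ \mathrm{odd}}u_l(x)\,e^{i(s+l\omega)t},\qquad u_l \text{ real},
\end{equation}
whose frequencies are tied to the amplitudes by
\begin{equation}\label{eq:freq}
 s=\frac{g\eps^2}{4\beta}(I_--I_+),\qquad
 \omega=\beta+\frac{3g\eps^2}{4\beta}(I_++I_-),\qquad
 g=\kappa\int_\Omega(\Psi\phi)^4 .
\end{equation}

\begin{thm}\label{thm:main}
Let $\Omega$ be a bounded open subset of $\R^d$ or a closed Riemannian manifold of dimension $d$, and let $A_0=-\Delta$, with Dirichlet conditions in the first case. Consider one of the following situations:
\begin{enumerate}
 \item[(a)] $d=3$, \ $A=A_0+m$, \ $\Psi=(\log(2+A_0))^{-550}$;
 \item[(b)] $d=3$, \ $A=A_0(\log(2+A_0))^{800}+m$, \ $\Psi=\id$;
 \item[(c)] $d\ge1$, \ $A=A_0^\alpha+m$ with $\alpha>d/3$, \ $\Psi=\id$.
\end{enumerate}
Let $\phi$ be a real normalized eigenfunction for a simple eigenvalue of $A_0$. Then for almost every $m>0$ there are $\eps_0,C>0$ with the following property.

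For $0<\eps<\eps_0$, and for all $(I_+,I_-)\in[1,2]^2$ outside a set of measure at most $C\eps^3$, the numbers \eqref{eq:freq} are rationally independent and \eqref{eq:KG} has a solution $u\in C^\infty(\R;\dom A)$ of the form \eqref{eq:ansatz} with
\[
 \sup_{t\in\R}\Big\|A\Big(u(t)-\eps\big(\sqrt{I_+}\,e^{i(s+\omega)t}+\sqrt{I_-}\,e^{i(s-\omega)t}\big)\phi\Big)\Big\|_{L^2}\le C\eps^2 .
\]
\end{thm}

The first Dirichlet eigenvalue of a connected open set is simple, so the theorem applies to every bounded domain, however rough its boundary. Case (c) contains the fractional Klein--Gordon equation in dimension three for every $\alpha>1$. It also contains two local equations: the cubic plate equation ($\alpha=2$) up to dimension five, and the cubic Klein--Gordon equation in dimension two. The powers of the logarithm in (a) and (b) have not been optimized.

We stress what is not proved. The unmodified three-dimensional equation, with $A=-\Delta+m$ and $\Psi=\id$, is missed by a power of the logarithm, see Remark~\ref{r:last}. Moreover, the solutions are complex valued and have exactly two frequencies.

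\medskip

Periodic and quasi-periodic solutions of nonlinear wave equations were obtained in one space dimension by Kuksin \cite{Ku}, Wayne \cite{Wa} and Craig--Wayne \cite{CW}; for the complex Klein--Gordon equation on the circle see Belloni \cite{Be}. In higher dimension the known results concern special geometries. Flat tori were treated by Bourgain \cite{Bo1,Bo2}, by Berti--Bolle \cite{BB} and, for the beam equation, by Eliasson--Gr\'ebert--Kuksin \cite{EGK}. There are results on spheres and Zoll manifolds \cite{BBP,GP}, on compact Lie groups and homogeneous spaces \cite{BP,BCP} and, recently, for a forced equation on the disk \cite{Disk}. Berti, Corsi and Procesi \cite[Introduction]{BCP} pose the problem of finding quasi-periodic solutions on an arbitrary compact manifold, and note that it is open for periodic solutions too. In that generality, small solutions are known to exist for arbitrarily long polynomial times, by work of Bambusi--Bernier--Gr\'ebert--Imekraz \cite{BBGI}.

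Theorem~\ref{thm:main} answers the question of \cite{BCP} positively for the equations (a)--(c), with two frequencies and near any simple eigenvalue. We know of no earlier result on a general domain in cases (a) and (b), or in case (c) with $d\ge2$ and $\alpha\le2$.

The works on special geometries use the structure of the spectrum to separate the small divisors from each other. On a general domain we only have a Weyl bound. Suppose that $A$ has about $\lambda^D$ eigenvalues below $\lambda^2$. Then on average $|l|^{D-2}$ of them lie within distance one of $(s+l\omega)^2$. When $D>2$ this number is unbounded, and one cannot expect to find harmonics free of small divisors.

We therefore estimate the \emph{coupling} between the resonant modes of two harmonics $l\ne l'$. The frequencies $s+l\omega$ and $s+l'\omega$ can be moved independently. Integrating over both of them turns the squared Hilbert--Schmidt norm of the coupling into a sum of squares of matrix elements. This sum is controlled by Parseval's identity, with no information on the eigenfunctions. It follows that most harmonics are weakly coupled as long as $D<3$, and a logarithmic gain is enough. Theorem~\ref{thm:main} is accordingly a special case of an abstract statement.

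\begin{thm}\label{thm:abstract}
Let $\Omega$ be a $\sigma$-finite measure space and $(\phi_j)$ an orthonormal basis of $L^2(\Omega)$ made of real functions. Let $A\phi_j=\mu_j\phi_j$ and $\Psi\phi_j=\psi_j\phi_j$, where $0<\mu_j\to\infty$ and $(\psi_j)$ is real and bounded. Assume that:
\begin{enumerate}
 \item[(H1)] $\|v\|_{L^\infty}\le C\|Av\|_{L^2}$ for all $v\in\dom A$;
 \item[(H2)] for all $\lambda\ge2$,
 \[
  \#\{j:\mu_j\le\lambda^2\}\le C\lambda^3,\qquad \sum_{\mu_j\le\lambda^2}\psi_j^2\le C\lambda^3(\log\lambda)^{-1100};
 \]
 \item[(H3)] $\beta^2$ is a simple eigenvalue, its real normalized eigenfunction $\phi$ satisfies $\Psi\phi\neq0$, and for some $c>0$ one has $\dist(l^2\beta^2,\Spect A)\ge c\,l^{-3}$ for all odd $l\ge3$.
\end{enumerate}
Then there are $\eps_0,C>0$ for which the conclusion of Theorem~\ref{thm:main} holds.
\end{thm}

Several ingredients of the proof are classical. A gauge symmetry was used to reduce a quasi-periodic problem to a periodic one in \cite{JA,BV}. The iteration on shrinking complex neighborhoods follows Craig--Wayne \cite{CW}. Polynomial resolvent bounds come from eigenvalue variation, as in \cite{We,BB}, and the decay estimates use ideas of Combes--Thomas \cite{CT} and Fr\"ohlich--Spencer \cite{FS}. Spectral averaging by a complex shift of one parameter is a standard tool for random operators, see Combes--Hislop \cite{CH}. The new ingredient is the two-parameter estimate of Proposition~\ref{prop:average}, which takes the place of the separation of singular sites.

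\medskip

Section~\ref{sec:prelim} fixes the notation and provides a first approximate solution. The small divisors are analyzed in Section~\ref{sec:divisors}. In Section~\ref{sec:proof} we derive weighted bounds for the linearized operator and prove Theorem~\ref{thm:abstract}. The hypotheses are checked for the concrete equations in Section~\ref{sec:appl}.

\section{Preliminaries}\label{sec:prelim}

Until Section~\ref{sec:appl} we assume (H1)--(H3). The constants $c,C>0$ depend only on $A$, $\Psi$ and $\beta$, and $\eps$ is small in terms of these data. The indices $l,l'$ are always odd integers.

Write $p=(s,\omega)$ and $\nu_l=\nu_l(p)=s+l\omega$. Under the ansatz \eqref{eq:ansatz}, equation \eqref{eq:KG} becomes a system for the sequence $u=(u_l)$:
\begin{equation}\label{eq:F}
 F(p,u)_l:=(A-\nu_l^2)u_l+T(u,u,u)_l=0,
\end{equation}
where
\[
 T(u,v,w)_l=\kappa\Psi\sum_{l_1-l_2+l_3=l}(\Psi u_{l_1})(\Psi v_{l_2})(\Psi w_{l_3}).
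\]
No complex conjugate appears here, so we may consider $F$ for complex $p$ and $u$. We abbreviate $T(u)=T(u,u,u)$.

The linearization of $F$ in $u$ is $L(p,u)=\operatorname{diag}(A-\nu_l^2)+V(u)$, where $V(u)$ has the blocks
\begin{equation}\label{eq:V}
 V_{ll'}=\kappa\Psi(2a_{l-l'}+b_{l+l'})\Psi,\qquad
 a_k=\sum_{l_1-l_2=k}(\Psi u_{l_1})(\Psi u_{l_2}),\qquad
 b_k=\sum_{l_1+l_2=k}(\Psi u_{l_1})(\Psi u_{l_2}).
\end{equation}
Let $\Pi_N$ be the projection onto the harmonics $|l|\le N$, and let $L_N=\Pi_NL\Pi_N$, acting on the range of $\Pi_N$. Since $a_{-k}=a_k$, for real $p$ and $u$ this operator is self-adjoint and bounded below, with compact resolvent.

By a \emph{weight} we mean a nondecreasing function $\gamma\colon[0,\infty)\to[0,\infty)$ such that
\[
 \gamma(t+t')\le\gamma(t)+\gamma(t')+4\qquad\text{for all } t,t'\ge0.
\]
We set
\[
 |u|_\gamma=\sum_le^{\gamma(|l|)}\|Au_l\|_{L^2},\qquad
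 \|u\|_\gamma^2=\sum_le^{2\gamma(|l|)}\|u_l\|_{L^2}^2 .
\]
We write $\|\cdot\|$ for $\|\cdot\|_0$ and for operator norms in the unweighted Hilbert spaces. From (H1) and Young's inequality we obtain, uniformly in $\gamma$,
\begin{equation}\label{eq:trilinear}
 \sum_le^{\gamma(|l|)}\|T(u,v,w)_l\|_{L^2}\le C|u|_\gamma|v|_\gamma|w|_\gamma,\qquad
 \|T(u,v,w)\|_\gamma\le C|u|_\gamma|v|_\gamma\|w\|_\gamma .
\end{equation}
In the second inequality the norm $\|\cdot\|_\gamma$ may be placed on any one of the three arguments.

Since $g\ne0$, the affine map \eqref{eq:freq} sends $[1,2]^2$ bijectively onto a parallelogram $\cP$ of area $c\eps^4$. We regard $I_\pm$ as functions of $p$. Let $\cO\subset\C^2$ be the $c_0\eps^2$-neighborhood of $\cP$, with $c_0$ so small that $I_\pm$ stay within $1/2$ of $[1,2]$. For $p\in\cO$ define $u^*(p)$ by
\[
 u^*_{\pm1}=\eps\sqrt{I_\pm}\,\phi,\qquad u^*_l=0\quad\text{for }|l|\ge3 .
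\]
Let $P$ be the orthogonal projection onto the two-dimensional space of sequences with $u_{\pm1}\in\C\phi$ and all other entries zero. By \eqref{eq:freq},
\[
 \nu_{\pm1}^2=\beta^2+g\eps^2(I_\pm+2I_\mp)+O(\eps^4).
\]
If $u=Pu$ and $u_{\pm1}=x_\pm\phi$, the $\phi$-component of $T(u)_{\pm1}$ is $gx_\pm(x_\pm^2+2x_\mp^2)$. Hence
\begin{equation}\label{eq:J}
 PF(p,u^*)=O(\eps^5),\qquad
 J:=PL(p,u^*)P=2g\eps^2\begin{pmatrix}I_+&2\sqrt{I_+I_-}\\2\sqrt{I_+I_-}&I_-\end{pmatrix}+O(\eps^4).
\end{equation}
The displayed matrix has determinant $-3I_+I_-$, so $\|J^{-1}\|\le C\eps^{-2}$.

\begin{lemma}\label{lemma:first}
There is a holomorphic map $u^{(0)}$ on $\cO$, real for real $p$ and supported in $|l|\le\eps^{-1/5}$, such that
\[
 |u^{(0)}-u^*|_0\le C\eps^2,\qquad \|F(p,u^{(0)})\|\le\exp(-\eps^{-1/5}).
\]
\end{lemma}

\begin{proof}
Let $\Pi=\Pi_{\eps^{-1/5}}$ and $\gamma(t)=t$. We solve $\Pi F(p,u^*+v+z)=0$ with $v=Pv$ and $z=(\Pi-P)z$.

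For $|l|\le\eps^{-1/5}$ we have $|\nu_l^2-l^2\beta^2|\le C\eps^2l^2\le C\eps|l|^{-3}$. Thus (H3) gives
\[
 \|A(A-\nu_l^2)^{-1}\|\le C|l|^5\le C\eps^{-1},
\]
where for $l=\pm1$ the operator is restricted to $\phi^\perp$. Fix $v$ with $|v|_\gamma\le\eps^{3/2}$. By \eqref{eq:trilinear}, the equation
\[
 z=-\operatorname{diag}(A-\nu_l^2)^{-1}(\Pi-P)\,T(u^*+v+z)
\]
is solved by contraction in the ball $|z|_\gamma\le\eps$. The solution $z(v)$ satisfies $|z(v)|_\gamma\le C\eps^2$ and is $C\eps$-Lipschitz in $v$. The remaining equation reads
\[
 v=-J^{-1}P\big(F(p,u^*)+T(u^*+v+z(v))-T(u^*)-V(u^*)v\big).
\]
Its right-hand side has norm at most $C\eps^{-2}(\eps^5+\eps^2|z|_\gamma+\eps|v|_\gamma^2)\le C\eps^2$, and Lipschitz constant at most $C\eps^{1/2}$. So it has a fixed point, and we put $u^{(0)}=u^*+v+z(v)$. Holomorphy and reality are preserved by the Picard iterations. Finally $F(p,u^{(0)})=(\id-\Pi)T(u^{(0)})$, whose norm is at most $C\eps^3\exp(-\eps^{-1/5})$ by \eqref{eq:trilinear}.
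\end{proof}

\section{The small divisors}\label{sec:divisors}

For $\cQ\subset\R^2$ and $r>0$, let $\cQ_r$ be the open $r$-neighborhood of $\cQ$ in $\C^2$. A triple $(M,\cQ,u)$ is called \emph{admissible} if:
\begin{itemize}
 \item $M\ge1/\eps$ is an integer and $\cQ\subset\cP$ is measurable;
 \item $u=\Pi_Mu$ is holomorphic on $\cQ_r$, where $r:=M^{-20}$, and is real for real $p$;
 \item on $\cQ_r$ one has
 \begin{equation}\label{eq:admissible}
  |u-u^*|_0\le\eps^{3/2},\qquad|\nabla_p(u-u^*)|_0\le\eps^{-1/2}.
 \end{equation}
\end{itemize}
In this section we fix such a triple and write $V=V(u(p))$ and $L=L(p,u(p))$. Note that $M$ is large because $\eps$ is small. By \eqref{eq:V},
\begin{equation}\label{eq:range}
 V_{ll'}=0\quad\text{if }\big||l|-|l'|\big|>2M .
\end{equation}
For $|l|>M$ we have $b_{2l}=0$, so the $l$-th diagonal block of $L$ is
\[
 D_l=A+V_0-\nu_l^2,\qquad V_0:=2\kappa\Psi a_0\Psi .
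\]
On $\cQ_r$ the following bounds hold:
\begin{equation}\label{eq:Vbounds}
 \|V\|+\|V_0\|\le C\eps^2,\qquad \|\nabla_pV\|+\|\nabla_pV_0\|\le C,\qquad \|\partial_sV_0\|\le C\eps^{1/2}.
\end{equation}
The first two follow from $|u|_0\le C\eps$ and $|\nabla_pu|_0\le C\eps^{-1}$. For the third, note that when $u=u^*$ the function $a_0=\eps^2(I_++I_-)(\Psi\phi)^2$ depends on $\omega$ alone. By \eqref{eq:admissible}, the remaining terms of $\partial_sa_0$ are $O(\eps^{3/2}\eps^{-1}+\eps\,\eps^{-1/2})$ in $L^\infty$.

We begin with the consequences of eigenvalue variation.

\begin{lemma}\label{lemma:wegner}
Let $n,N\ge\exp(M^{1/8})$.
\begin{enumerate}
 \item[(i)] If $n\le|l|\le2n$, then $\meas\{p\in\cQ:\dist(0,\Spect D_l)<n^{-3/2}\}\le CM^{20}n^{-1/2}$.
 \item[(ii)] $\meas\{p\in\cQ:\dist(0,\Spect L_N)<N^{-6}\}\le N^{-1}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ denote either $D_l$ or $L_N$, and let $0<\eta<1$. Suppose that at each real point of $\cQ_r$ the operator $Y$ has at most $K$ eigenvalues below $1$. Suppose also that $\langle\partial_\omega Y\,h,h\rangle\le-v<0$ for every unit eigenvector $h$ with eigenvalue in $[-\eta,\eta]$. We claim that
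\begin{equation}\label{eq:wegner}
 \meas\{p\in\cQ:\dist(0,\Spect Y)<\eta\}\le Cr^{-1}K\eta/v .
\end{equation}
Cover $\cQ$ by at most $Cr^{-2}$ coordinate squares of side $r/2$ contained in $\cQ_r$. On a segment $\{s=\mathrm{const}\}$ of such a square, each ordered eigenvalue $e$ is Lipschitz in $\omega$. By analytic perturbation theory \cite[Chapter VII]{Ka}, its derivative equals $\langle\partial_\omega Y\,h,h\rangle$ almost everywhere, for a suitable unit eigenvector $h$. Hence $\max\{-\eta,\min\{\eta,e\}\}$ is nonincreasing, with derivative at most $-v$ where $|e|<\eta$. The set where $|e|<\eta$ therefore has length at most $2\eta/v$, and \eqref{eq:wegner} follows.

For (i), (H2) and \eqref{eq:Vbounds} allow us to take $K=Cn^3$ and $v=cn^2$.

For (ii) we can take $K=CN^4$, and it suffices to show that $v=1$ is allowed. Let $L_Nh=eh$ with $\|h\|=1$ and $|e|\le N^{-6}\le\eps^4$, and fix $l_0\ge3$ independent of $\eps$. The equation and (H3) give
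\[
 \|(\Pi_{l_0}-P)h\|\le C(l_0)\eps^2 .
\]
The operator $V(u^*)$ couples $l=\pm1$ only to $|l'|\le3$, and $\|V-V(u^*)\|\le C\eps^{5/2}$. Applying $P$ to the equation we find $\|JPh\|\le C(l_0)\eps^{5/2}$, so $\|Ph\|\le C(l_0)\eps^{1/2}$ by \eqref{eq:J}. Thus $\|\Pi_{l_0}h\|^2\le1/2$ for small $\eps$. Since $\partial_\omega\nu_l^2=2l\nu_l\ge\beta l^2$,
\[
 \langle\partial_\omega L_N\,h,h\rangle\le-\tfrac12\beta l_0^2+\|\partial_\omega V\| .
\]
By \eqref{eq:Vbounds} this is at most $-1$ if $l_0$ has been chosen large enough.
\end{proof}

We come to the main estimate. Consider the set of coupled pairs of harmonics of size $n$,
\[
 \cE_n=\big\{(l,l'):\ l\ne l',\ \ n\le|l|,|l'|\le2n,\ \ \big||l|-|l'|\big|\le2M\big\}.
\]
For real $p$, and with $\|\cdot\|_\HS$ the Hilbert--Schmidt norm, put
\[
 S_{ll'}(\delta,\delta')=\big\|\one_{[-\delta,\delta]}(D_l)\,V_{ll'}\,\one_{[-\delta',\delta']}(D_{l'})\big\|_\HS^2 .
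\]

\begin{prop}\label{prop:average}
If $n\ge\exp(M^{1/8})$ and $0<\delta,\delta'\le n^2$, then
\[
 \sum_{(l,l')\in\cE_n}\int_\cQ S_{ll'}(\delta,\delta')\,dp\le CM^{121}\,\delta\delta'\,n(\log n)^{-1100}.
\]
\end{prop}

\begin{proof}
We divide $\cE_n$ into at most $CM$ classes. Pairs of equal sign are grouped according to the value of $k=l-l'$, and pairs of opposite sign according to the value of $k=l+l'$. By \eqref{eq:V}, within one class $V_{ll'}$ is a single operator $W(p)$, namely $2\kappa\Psi a_k\Psi$ or $\kappa\Psi b_k\Psi$. We fix a class and prove that its contribution is at most $Cr^{-6}\delta\delta'n(\log n)^{-1100}$.

\smallskip

Step 1: We remove the dependence of the matrix elements on $p$. Let
\[
 w_{jj'}=\sup_{p\in\cQ_{r/2}}|\langle W(p)\phi_{j'},\phi_j\rangle| .
\]
By the mean value inequality, $w_{jj'}^2$ is at most $Cr^{-4}$ times the integral of $|\langle W\phi_{j'},\phi_j\rangle|^2$ over $\cQ_r\subset\C^2$. Since $\|W^*\phi_j\|_{L^2}\le C|\psi_j|$, Parseval's identity yields
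\begin{equation}\label{eq:parseval}
 \sum_{j'}w_{jj'}^2\le Cr^{-4}\psi_j^2 .
\end{equation}

\smallskip

Step 2: We bound $S_{ll'}$ by a combination of holomorphic functions. Let $\Lambda=1+\delta$, $\Lambda'=1+\delta'$ and
\[
 Z(p)=\Lambda\Lambda'\,(D_l+i\Lambda)^{-1}\,W\,(D_{l'}+i\Lambda')^{-1}.
\]
This operator is Hilbert--Schmidt, because $\sum_j\mu_j^{-2}<\infty$ by (H2). For real $x$ we have
\[
 \one_{[-\delta,\delta]}(x)\le4\delta\,\im\frac1{x-i\delta}\cdot\frac{\Lambda^2}{x^2+\Lambda^2}.
\]
Computing in eigenbases of $D_l$ and $D_{l'}$ we deduce, for real $p$,
\[
 S_{ll'}(\delta,\delta')\le16\,\delta\delta'\,\tr\big[\im(D_l-i\delta)^{-1}\,Z\,\im(D_{l'}-i\delta')^{-1}\,Z^*\big].
\]
The trace is nonnegative. It is a linear combination, with coefficients $\pm1/4$, of the four functions
\[
 \Phi(p)=\tr\big[(D_l(p)-i\sigma\delta)^{-1}\,Z(p)\,(D_{l'}(p)-i\sigma'\delta')^{-1}\,Z(\bar p)^*\big],\qquad\sigma,\sigma'\in\{\pm1\},
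\]
which are holomorphic wherever the resolvents exist.

Let $\cQ'=\cQ_{r/4}\cap\R^2$. Choose $\chi\in C_c^\infty(\cQ')$ with $0\le\chi\le1$, $\chi=1$ on $\cQ$ and $|\nabla^a\chi|\le Cr^{-a}$ for $a\le3$. Then
\begin{equation}\label{eq:SPhi}
 \int_\cQ S_{ll'}(\delta,\delta')\,dp\le16\,\delta\delta'\max_{\sigma,\sigma'}\Big|\int\chi\,\Phi\,dp\Big| .
\end{equation}

\smallskip

Step 3: We shift $p$ in a complex direction adapted to the signs $\sigma,\sigma'$. Let $\rho=r/20$. Since $l\ne l'$, there is a unique $q=(q_s,q_\omega)\in\R^2$ with
\[
 q_s+lq_\omega=\sigma\rho/l,\qquad q_s+l'q_\omega=\sigma'\rho/l' .
\]
It satisfies $|q_\omega|\le\rho/n$ and $|q_s|\le3\rho$. Hence $p\pm itq\in\cQ_{r/2}$ for $p\in\cQ'$ and $0\le t\le1$. We have
\[
 D_l(p+itq)=\Big(D_l(p)+\frac{t^2\rho^2}{l^2}\Big)-i\sigma t\rho\,\frac{2\nu_l(p)}{l}+\big(V_0(p+itq)-V_0(p)\big).
\]
The first term is self-adjoint, and $2\nu_l(p)/l\ge3\beta/2$. By \eqref{eq:Vbounds}, the last term has norm at most $Ct\rho(\eps^{1/2}+n^{-1})\le\beta t\rho/2$. This is where the smallness of $\partial_sV_0$ is needed. It follows that
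\begin{equation}\label{eq:resolvent}
 \big\|(D_l(p+itq)-i\sigma\delta)^{-1}\big\|\le\frac1{\delta+\beta t\rho}\le\frac{C}{t\,r\Lambda},
\end{equation}
and likewise for $l',\sigma',\delta',\Lambda'$.

Furthermore, $D_l(p\pm itq)$ differs from $A-\nu_l(p)^2$ by an operator of norm at most $1/2$. So $(D_l(p\pm itq)+i\Lambda)^{-1}$ equals $(A-\nu_l(p)^2+i\Lambda)^{-1}$ multiplied, on whichever side we prefer, by an operator of norm at most $2$. The same holds for $l'$. With $\vartheta(x)=(1+x^2)^{-1}$ we obtain
\begin{equation}\label{eq:Theta}
 \|Z(p\pm itq)\|_\HS^2\le16\,\Theta_{ll'}(p),\qquad
 \Theta_{ll'}:=\sum_{j,j'}w_{jj'}^2\,\vartheta\Big(\frac{\mu_j-\nu_l^2}{\Lambda}\Big)\vartheta\Big(\frac{\mu_{j'}-\nu_{l'}^2}{\Lambda'}\Big).
\end{equation}

The function $G(t)=\int\chi(p)\Phi(p+itq)\,dp$ is smooth on $[0,1]$. By the Cauchy--Riemann equations and integration by parts,
\[
 G^{(a)}(t)=\int\big((-iq\cdot\nabla)^a\chi\big)(p)\,\Phi(p+itq)\,dp .
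\]
Since $|q|\le r$, the bounds \eqref{eq:resolvent} and \eqref{eq:Theta} give
\[
 |G^{(a)}(t)|\le\frac{C}{t^2r^2\Lambda\Lambda'}\int_{\cQ'}\Theta_{ll'}\,dp,\qquad0\le a\le3,\quad0<t\le1 .
\]
The singularity $t^{-2}$ is absorbed by Taylor's formula
\[
 G(0)=G(1)-G'(1)+\frac12G''(1)-\frac12\int_0^1t^2G'''(t)\,dt .
\]
Together with \eqref{eq:SPhi}, this proves
\begin{equation}\label{eq:STheta}
 \int_\cQ S_{ll'}(\delta,\delta')\,dp\le\frac{C\delta\delta'}{r^2\Lambda\Lambda'}\int_{\cQ'}\Theta_{ll'}\,dp .
\end{equation}

\smallskip

Step 4: We sum over the pairs in the class. On $\cQ'$ the number $\nu_l$ has the sign of $l$. Hence the map $p\mapsto(x,y)=(\nu_l^2,\nu_{l'}^2)$ is injective there. It takes values in $[0,Cn^2]^2$, and its Jacobian has modulus $4|\nu_l\nu_{l'}||l-l'|$.

In a class of opposite signs there are at most $Cn$ pairs, and the Jacobian is at least $cn^3$. In a class of equal signs the Jacobian is at least $cn^2$, and each point $(x,y)$ lies in the image for at most two pairs. Indeed, once the common sign is chosen, $(x,y)$ determines $\nu_l$ and $\nu_{l'}$, and so $\omega=(\nu_l-\nu_{l'})/k$. As $|s|<\omega$, the index $l$ is then the unique odd integer with $|l-\nu_l/\omega|<1$.

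In both cases, using $\Lambda\le2n^2$,
\begin{align*}
 \sum_{(l,l')}\int_{\cQ'}\vartheta\Big(\frac{\mu_j-\nu_l^2}{\Lambda}\Big)\vartheta\Big(\frac{\mu_{j'}-\nu_{l'}^2}{\Lambda'}\Big)dp
 &\le\frac{C\Lambda'}{n^2}\int_0^{Cn^2}\vartheta\Big(\frac{\mu_j-x}{\Lambda}\Big)dx\\
 &\le\frac{C\Lambda\Lambda'}{n^2}\min\Big\{1,\frac{n^4}{\mu_j^2}\Big\}.
\end{align*}
A dyadic decomposition and (H2) give $\sum_j\psi_j^2\min\{1,n^4\mu_j^{-2}\}\le Cn^3(\log n)^{-1100}$. Combining this with \eqref{eq:parseval} and \eqref{eq:STheta}, we obtain the required bound for the class.
\end{proof}

Given $p\in\cQ$, we call a pair $(l,l')\in\cE_n$ \emph{good} if $D_l$ and $D_{l'}$ are invertible and
\begin{equation}\label{eq:good}
 \|D_l^{-1}\|\le n^{3/2},\qquad\|D_{l'}^{-1}\|\le n^{3/2},\qquad
 \big\||D_l|^{-1/2}\,V_{ll'}\,|D_{l'}|^{-1/2}\big\|\le M^{-2}.
\end{equation}
Otherwise the pair is \emph{bad}. The number $B_n(p)$ of bad pairs is a measurable function of $p$.

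\begin{cor}\label{cor:bad}
If $n\ge\exp(M^{1/8})$, then $\int_\cQ B_n\,dp\le CnM^{-12}$.
\end{cor}

\begin{proof}
There are at most $CMn$ pairs. By Lemma~\ref{lemma:wegner}(i), those violating one of the first two conditions in \eqref{eq:good} contribute at most $CM^{21}n^{1/2}\le nM^{-12}$.

Suppose that these two conditions hold. Split $|D_l|^{-1/2}$ into its spectral parts $|D_l|\le n^2$ and $|D_l|>n^2$, and do the same for $l'$. Each term containing a part of the second kind has norm at most $n^{3/4}n^{-1}$. Let $\delta,\delta'$ run over the $O(\log n)$ numbers $n^2,n^2/2,n^2/4,\dots$ that are at least $n^{-3/2}$. For $n^{-3/2}\le|x|\le n^2$ we have $|x|^{-1}\le2\sum_\delta\delta^{-1}\one_{[-\delta,\delta]}(x)$. Therefore the failure of the third condition implies
\[
 \tfrac14M^{-4}\le4\sum_{\delta,\delta'}\frac{S_{ll'}(\delta,\delta')}{\delta\delta'} .
\]
By Proposition~\ref{prop:average}, these pairs contribute at most $CM^{125}n(\log n)^{-1098}$. This is at most $CnM^{-12}$, because $\log n\ge M^{1/8}$.
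\end{proof}

\section{Proof of Theorem~\ref{thm:abstract}: Quasi-periodic solutions}\label{sec:proof}

We now pass from an admissible triple $(M,\cQ,u)$ to a much better one. The good pairs form barriers in the variable $|l|$, and these force the correction to decay.

Let $n_*$ be the smallest power of $2$ with $n_*\ge\exp(M^{1/8})$, and let $N=n_*^2$. Thus
\begin{equation}\label{eq:scales}
 N\ge M^7,\qquad\log N\le3M^{1/8}.
\end{equation}
Below, $n$ ranges over the powers of $2$ with $n_*\le n\le N/2$; there are fewer than $M$ of them. Define
\[
 \cQ^+=\big\{p\in\cQ:\ \|L_N(p)^{-1}\|\le N^6,\ \ B_n(p)\le nM^{-4}\text{ for all these }n\big\}.
\]
Lemma~\ref{lemma:wegner}(ii), Corollary~\ref{cor:bad} and Chebyshev's inequality give
\begin{equation}\label{eq:loss}
 \meas(\cQ\setminus\cQ^+)\le CM^{-7}.
\end{equation}

\subsection{Weighted estimates}

Fix $p_0\in\cQ^+$. Cut each $(n,2n]$ into consecutive intervals $I=(x,x+8M^2]$ and a shorter remainder. We say that $I$ is \emph{clean} if, at $p_0$, every pair of $\cE_n$ with $|l|,|l'|\in I$ is good. Since $(l,-l)\in\cE_n$, on a clean interval all the $D_l(p_0)$ satisfy $\|D_l(p_0)^{-1}\|\le n^{3/2}$. A bad pair spoils at most one interval. Hence the part of $(n,2n]$ not covered by clean intervals has length at most
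\begin{equation}\label{eq:uncovered}
 8M^2(B_n(p_0)+1)\le9nM^{-2}.
\end{equation}

We use a weight that increases only in the middle of the clean intervals. Let $\gamma_*(t)=\sqrt{t/n_*}$, denote by $y_I$ the midpoint of $I$, and set
\[
 \gamma(t)=\sum_{I\text{ clean},\ y_I<t}\ \int_I\gamma_*' .
\]
Each jump is at most $4M^2/n_*\le1$. Moreover $\gamma$ vanishes on $[0,n_*]$ and is constant on $[N,\infty)$.

\begin{lemma}\label{lemma:weight}
We have $\gamma(t)\ge\frac12\gamma_*(t)-2$ for $0\le t\le N$, and $\gamma$ is a weight.
\end{lemma}

\begin{proof}
By \eqref{eq:uncovered}, the integral of $\gamma_*'$ over the uncovered part of $(n,2n]$ is at most $5M^{-2}\gamma_*(n)$. The sum of these quantities over $n\le t$ is at most $\frac12\gamma_*(t)$. The interval $[0,n_*]$ accounts for a further loss of $1$, and the clean interval containing $t$, if any, for at most $1$. This proves the lower bound.

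Let $0\le t'\le t$. If $t'>N$, then $\gamma(t+t')=\gamma(t)$. Suppose $t'\le N$. All but two of the intervals with midpoint in $[t,t+t')$ are contained in $[t,t+t']$, so
\[
 \gamma(t+t')-\gamma(t)\le\gamma_*(t+t')-\gamma_*(t)+2\le\tfrac12\gamma_*(t')+2\le\gamma(t')+4 .\qedhere
\]
\end{proof}

\begin{lemma}\label{lemma:inverse}
If $p\in\C^2$ and $|p-p_0|<2N^{-20}$, then $L_N(p)$ is invertible, and
\[
 |L_N(p)^{-1}f|_\gamma\le N^{11}\|f\|_\gamma\qquad\text{for all } f=\Pi_Nf .
\]
\end{lemma}

\begin{proof}
By \eqref{eq:Vbounds} we have $\|L_N(p)-L_N(p_0)\|\le CN^{-18}$, and so $\|L_N(p)^{-1}\|\le2N^6$. Let $L_N(p)h=f$.

Consider a clean interval $I=(x,x+8M^2]$. Let $E_I$, $E$ and $E_I^0$ be the projections onto the harmonics with, respectively,
\[
 |l|\in I,\qquad x+2M<|l|\le x+8M^2-2M,\qquad\big||l|-y_I\big|\le2M .
\]
On the range of $E$, put $D=\operatorname{diag}(D_l(p_0))$ and define $K$ by
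\[
 EL_N(p)E=|D|^{1/2}(\sgn D+K)|D|^{1/2}.
\]
Each harmonic is coupled to at most $CM$ others. By \eqref{eq:good} and the Schur test,
\[
 \|K\|\le CM\cdot M^{-2}+CN^{3/2}N^{-18}\le\tfrac12 .
\]
Thus $\sgn D+K$ is inverted by a Neumann series, and $\|(EL_N(p)E)^{-1}\|\le2N^{3/2}$. By \eqref{eq:range}, each factor $K$ changes $|l|$ by at most $2M$. Between two sets of harmonics whose moduli are at distance at least $2M^2$, the first $M$ terms of the series vanish. The corresponding block of the inverse therefore has norm at most $2^{1-M}N^{3/2}$.

We apply this to the identity
\[
 (EL_N(p)E)Eh=Ef-EV(\id-E)E_Ih .
\]
The last term is supported where $|l|$ is within $4M$ of an endpoint of $I$. Its distance from the range of $E_I^0$ is at least $4M^2-6M\ge2M^2$. Since $\gamma$ varies by at most $1$ on $I$, we get
\begin{equation}\label{eq:barrier}
 \|E_I^0h\|_\gamma\le CN^{3/2}\big(\|E_If\|_\gamma+2^{-M}\|E_Ih\|_\gamma\big).
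\end{equation}

Let $e^\gamma$ denote multiplication by $e^{\gamma(|l|)}$. It is the identity plus a linear combination of the projections $\one_{|l|>y_I}$, whose coefficients are the jumps of $e^\gamma$. By \eqref{eq:range},
\[
 [V,\one_{|l|>y_I}]=E_I^0\,[V,\one_{|l|>y_I}]\,E_I^0 .
\]
Hence $\|[V,e^\gamma]h\|^2\le C\sum_I\|E_I^0h\|_\gamma^2$. Now $L_N(p)e^\gamma h=e^\gamma f+[V,e^\gamma]h$, and the clean intervals are disjoint. So \eqref{eq:barrier} gives
\[
 \|h\|_\gamma\le CN^{15/2}\big(\|f\|_\gamma+2^{-M}\|h\|_\gamma\big).
\]
By \eqref{eq:scales} the last term can be absorbed, and $\|h\|_\gamma\le N^8\|f\|_\gamma$. Finally, $Ah_l=f_l+\nu_l^2h_l-(Vh)_l$ for $|l|\le N$. From \eqref{eq:trilinear} and the Cauchy--Schwarz inequality we conclude that
\[
 |h|_\gamma\le CN^{1/2}\big(\|f\|_\gamma+N^2\|h\|_\gamma\big)\le N^{11}\|f\|_\gamma .\qedhere
\]
\end{proof}

\subsection{The iteration}

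The inductive step is the following.

\begin{prop}\label{prop:step}
Let $(M,\cQ,u)$ be admissible, and suppose that $\|F(p,u)\|\le\eta:=\exp(-M^{1/6})$ on $\cQ_r$. Then there is a holomorphic map $h=\Pi_Nh$ on the complex $N^{-20}$-neighborhood of $\cQ^+$, real for real $p$, such that
\[
 |h|_0+|\nabla_ph|_0\le\eta^{1/2},\qquad\|F(p,u+h)\|\le\exp(-N^{1/6}).
\]
\end{prop}

\begin{proof}
Let $R(h)=T(u+h)-T(u)-V(u)h$. Since $F(p,u)$ is supported in $|l|\le3M$, the equation $\Pi_NF(p,u+h)=0$ is equivalent to
\begin{equation}\label{eq:fixed}
 h=-L_N(p)^{-1}\big(F(p,u)+\Pi_NR(h)\big).
\end{equation}
Fix $p_0\in\cQ^+$ and the associated weight $\gamma$, and let $|p-p_0|<2N^{-20}$. As $\gamma$ vanishes on $[0,3M]$, we have $|u|_\gamma=|u|_0$ and $\|F(p,u)\|_\gamma\le\eta$. By \eqref{eq:trilinear},
\[
 \|R(h)-R(h')\|_\gamma\le C(|h|_\gamma+|h'|_\gamma)|h-h'|_\gamma\qquad\text{if }|h|_\gamma,|h'|_\gamma\le1 .
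\]
From \eqref{eq:scales} we have $N^{21}\le\eta^{-1/6}$. By Lemma~\ref{lemma:inverse}, the right-hand side of \eqref{eq:fixed} is then a contraction of the ball $|h|_\gamma\le\eta^{2/3}$.

The Picard iterates starting from $0$ do not involve $p_0$ or $\gamma$. Their limit $h$ is therefore well defined and holomorphic on the whole $2N^{-20}$-neighborhood of $\cQ^+$, and real for real $p$. On the $N^{-20}$-neighborhood, Cauchy's estimate gives $|h|_0+|\nabla_ph|_0\le CN^{20}\eta^{2/3}\le\eta^{1/2}$.

Finally $F(p,u+h)=(\id-\Pi_N)T(u+h)$ and $\|T(u+h)\|_\gamma\le1$. Since $\gamma_*(N)=N^{1/4}$, Lemma~\ref{lemma:weight} yields
\[
 \|F(p,u+h)\|\le e^{-\gamma(N)}\le\exp\big(2-\tfrac12N^{1/4}\big)\le\exp(-N^{1/6}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:abstract}]
Let $M_0=\lceil1/\eps\rceil$ and $\cQ^{(0)}=\cP$, and take $u^{(0)}$ from Lemma~\ref{lemma:first}. By Cauchy's estimate, $|\nabla_p(u^{(0)}-u^*)|_0\le C$ on the $M_0^{-20}$-neighborhood of $\cP$. So this triple is admissible, and $\|F(p,u^{(0)})\|\le\exp(-M_0^{1/6})$.

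We apply Proposition~\ref{prop:step} repeatedly, and set
\[
 M_{k+1}=N,\qquad\cQ^{(k+1)}=(\cQ^{(k)})^+,\qquad u^{(k+1)}=u^{(k)}+h,\qquad\eta_k=\exp(-M_k^{1/6}),
\]
where $N$ and $h$ are those associated with the $k$-th triple. Since $\sum_k\eta_k^{1/2}\le\eps^2$, at every stage
\[
 |u^{(k)}-u^*|_0\le C\eps^2,\qquad|\nabla_p(u^{(k)}-u^*)|_0\le C,
\]
with $C$ independent of $k$. Thus \eqref{eq:admissible} persists and the construction continues indefinitely.

Let $\mathcal C$ be the set of $p\in\bigcap_k\cQ^{(k)}$ for which $s/\omega$ is irrational. By \eqref{eq:loss},
\[
 \meas(\cP\setminus\mathcal C)\le C\sum_kM_k^{-7}\le C\eps^7 .
\]
In the variables $(I_+,I_-)$ the excluded set has measure at most $C\eps^3$.

Let $p\in\mathcal C$. For every $a\ge0$, \eqref{eq:scales} shows that
\[
 \sum_k\sum_l|l|^a\,\big\|A(u_l^{(k+1)}-u_l^{(k)})\big\|_{L^2}\le\sum_kM_{k+1}^a\,\eta_k^{1/2}<\infty .
\]
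Hence $u^{(k)}(p)$ converges to a real solution $u$ of \eqref{eq:F}, whose coefficients decay in $\dom A$ faster than any power of $|l|$. The series \eqref{eq:ansatz} then defines a solution of \eqref{eq:KG} in $C^\infty(\R;\dom A)$. The bound $|u-u^*|_0\le C\eps^2$ gives the asserted estimate.
\end{proof}

\section{Applications}\label{sec:appl}

It remains to verify (H1)--(H3) for the operators of Theorem~\ref{thm:main}. All we need is the standard heat kernel bound
\begin{equation}\label{eq:heat}
 0\le e^{-tA_0}(x,y)\le Ct^{-d/2},\qquad0<t\le1,
\end{equation}
which holds for the Dirichlet Laplacian of any open subset of $\R^d$ and on any closed manifold, see \cite{Da}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Taking $t=1/\mu$ in \eqref{eq:heat} and using that $\Omega$ has finite volume, we get for $\mu\ge1$
\begin{equation}\label{eq:weyl}
 \|\one_{[0,\mu]}(A_0)\|_{L^2\to L^\infty}\le C\mu^{d/4},\qquad\tr\one_{[0,\mu]}(A_0)\le C\mu^{d/2}.
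\end{equation}
Summing the first bound over dyadic $\mu$ gives $\|v\|_{L^\infty}\le C\|(1+A_0)^av\|_{L^2}$ for every $a>d/4$. This implies (H1) in all three cases.

We check (H2) with the second bound in \eqref{eq:weyl}.
\begin{enumerate}
 \item[(a)] There are at most $C\lambda^3$ eigenvalues of $A$ below $\lambda^2$. At most $C\lambda^{3/2}$ of them come from eigenvalues of $A_0$ below $\lambda$, and for the others $\psi_j^2\le(\log\lambda)^{-1100}$.
 \item[(b)] If $\mu(\log(2+\mu))^{800}\le\lambda^2$, then $\mu\le\max\{\lambda,\lambda^2(\log\lambda)^{-800}\}$. So $A$ has at most $C\lambda^3(\log\lambda)^{-1200}$ eigenvalues below $\lambda^2$.
 \item[(c)] There are at most $C\lambda^{d/\alpha}$ eigenvalues of $A$ below $\lambda^2$, and $d/\alpha<3$.
\end{enumerate}

As for (H3), in each case $A$ is a strictly increasing function of $A_0$, so $\beta^2$ is simple, and clearly $\Psi\phi\ne0$. Let $m$ vary in a compact subinterval of $(0,\infty)$. For odd $l\ge3$, the difference $\mu_j-l^2\beta^2$ is affine in $m$ with slope $1-l^2$. It can have modulus less than $1$ for at most $Cl^3$ values of $j$. Therefore
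\[
 \meas\{m:\dist(l^2\beta^2,\Spect A)<l^{-3}\}\le Cl^{-2}.
\]
By the Borel--Cantelli lemma, almost every $m$ belongs to only finitely many of these sets. We also discard the countably many $m$ for which $l^2\beta^2\in\Spect A$ for some odd $l\ge3$. For the remaining $m$ hypothesis (H3) holds, and Theorem~\ref{thm:abstract} applies.
\end{proof}

The confinement may also come from a potential, on which only a lower bound is imposed.

\begin{cor}
Let $A_0=-\Delta+U$ on $\R^2$, where $U$ is continuous and $U(x)\ge c|x|^k$ for some $c>0$ and $k>4$. Then the conclusion of Theorem~\ref{thm:main} holds for $A=A_0+m$ and $\Psi=\id$, for every simple eigenvalue of $A_0$ and almost every $m>0$.
\end{cor}

\begin{proof}
Since $U\ge0$, the bound \eqref{eq:heat} holds, and with it (H1). The Golden--Thompson--Symanzik inequality \cite[Section 9]{Si} gives
\[
 \tr e^{-tA_0}\le\frac1{4\pi t}\int_{\R^2}e^{-tU}\,dx\le Ct^{-1-2/k}.
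\]
So $A$ has at most $C\lambda^{2+4/k}$ eigenvalues below $\lambda^2$, and $2+4/k<3$. This is (H2), and (H3) follows as above.
\end{proof}

\begin{rmk}\label{r:last}
Take $A=-\Delta+m$ and $\Psi=\id$ in dimension three. Proposition~\ref{prop:average} then remains true without the factor $(\log n)^{-1100}$. Its right-hand side has the same order in $n$ as the total number of pairs, so it no longer shows that most pairs are good. We do not know whether Theorem~\ref{thm:main} holds for this equation on every domain.

The averaging uses two frequencies, while the gauge symmetry keeps the set of harmonics one-dimensional. For this reason the proof does not cover real periodic solutions, which correspond to $s=0$, or tori with more than two frequencies.
\end{rmk}

\end{document}
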